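\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\a{\alpha} \def\b{\beta} \def\d{\delta} \def\e{\varepsilon}
\def\g{\gamma} \def\s{\sigma} \def\w{\omega} \def\z{\zeta}
\def\S{\Sigma} \def\L{\Lambda} \def\Re{\mathbb{R}}
\def\BR{\mathrm{BR}}

\begin{document}

\title{The Stable Sets of Minimal Diversity Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a minimal diversity game, $n$ players choose among $m$ strategies and are penalized only if they all make the same choice. The efficient equilibria form an evolutionarily stable sphere. We prove the conjecture of Balkenborg and Vermeulen that this sphere is neither essential nor strategically stable whenever its dimension is odd. When the dimension is even and positive, we show that the sphere contains exactly one stable set, which we describe by explicit equations. This determines the Mertens-stable sets and the minimal best-reply stable sets for all $n$ and $m$. The results allow arbitrary positive penalties.
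\end{abstract}

\maketitle

\section{Introduction}

Does evolutionary stability imply strategic stability? Demichelis and Ritzberger \cite{DR} gave a sufficient condition. If a component of equilibria is asymptotically stable under a natural dynamic, then its index equals its Euler characteristic; and if that number is nonzero, the component contains a stable set in the sense of Mertens \cite{M89,M91}. The theorem is silent when the Euler characteristic is zero.

Balkenborg and Vermeulen (\cite{BV}, henceforth BV) introduced minimal diversity games to study that case. Each of $n$ players chooses one of $m$ strategies. Everyone gets $1$ unless all choose alike, in which case everyone gets $0$. There is one completely mixed equilibrium. All other equilibria are efficient, and they form a sphere $C$ of dimension $(n-1)(m-1)-1$. This sphere is a strict equilibrium set \cite{BS} and is asymptotically stable under a wide class of dynamics. If its dimension is even, it contains a stable set by the theorem just quoted. BV conjectured that if its dimension is odd, then it is not essential and contains no strategically stable set. They proved this for games with two players and for games with two strategies.\footnote{This division of BV into proved and conjectured cases is reported from memory. None of our proofs relies on that paper.}

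In this paper we prove the conjecture for all $n$ and $m$. Theorem \ref{thm payoff} gives explicit, arbitrarily small, zero-sum payoff perturbations that leave the completely mixed equilibrium as the only one. Theorem \ref{thm tremble} obtains the same conclusion from trembles that depend on the strategy profile, which rules out stability in the senses of Hillas \cite{H} and Mertens. It also goes beyond the conjecture. In even dimensions the index theorem says that $C$ contains a stable set, without saying which. We show that, except in the $2\times2$ game, there is exactly one. It has dimension at most $m-1$, however many players there are.

Why is it not enough that $C$ has index zero? O'Neill \cite{O} showed that fixed points of index zero can be removed by perturbing the map, but the perturbation need not come from a game. Indeed, a component of index zero can be essential \cite{HH}. Govindan and Wilson \cite{GW05,GW25} and Govindan, Laraki and Pahl \cite{GLP} realize such perturbations in larger games, with added strategies or players. We use their technique of removing fixed points, or confining them to a chosen open set, by the Hopf Extension Theorem. Here, however, the game has to stay the same.

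Our argument for trembles runs as follows. A tremble controls the probability of a strategy only where that strategy is not a best reply. So Hopf's theorem is available only in regions where best replies are unique, and there is one such region for each efficient pure profile. We first choose trembles that confine the equilibria to these regions. We then move index from one region to another along paths on which the relevant equations are piecewise linear in logarithms. Once the index is collected in one place, it either cancels or can be carried to any prescribed point of the stable set.

Section 2 sets up the games and the refinements, and Section 3 states the results. Section 4 deals with payoff perturbations. Sections 5 and 6 develop the tools for trembles, which Section 7 uses to prove the remaining theorems. Section 8 concludes.

\section{Minimal Diversity Games}

There are $n\ge2$ players, each with strategy set $\{1,\dots,m\}$, $m\ge2$. Put $d=(n-1)(m-1)$. Fix penalties $p_{ik}>0$. Player $i$'s payoff $u_i$ is $1-p_{ik}$ if all players choose $k$, and it is $1$ otherwise. BV consider the case $p\equiv1$.

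A mixed profile $\s\in\S$ is an $n\times m$ matrix, with a row for each player and a column for each strategy. We call a pair $e=(i,k)$ an \emph{entry}. Let
\[
\pi_k(\s)=\prod_j\s_{jk},\qquad c_{ik}(\s)=p_{ik}\prod_{j\ne i}\s_{jk}.
\]
The best replies of player $i$ minimize the cost $c_{ik}$. We write $\BR$ for the best-reply correspondence. The efficient set is
\[
C=\{\,\s\mid \pi_k(\s)=0\text{ for all }k\,\}.
\]
A pure profile is \emph{efficient} if it is in $C$, i.e., if it is not unanimous. Let $C^0$ be the set of $\s\in C$ for which there are $\mu\in\Re^n$ and $\w\in\Re^m$ such that
\begin{equation}\label{eq C0}
\log(\s_{ik}/p_{ik})=\mu_i+\w_k\qquad\text{whenever }\s_{ik}>0 .
\end{equation}

We work mostly in logarithms. Let $V$ be the space of $n\times m$ matrices modulo those with constant rows. For a matrix $x$, let $\langle x\rangle$ be obtained by subtracting from each row its minimum, and let $|x|$ be the largest entry of $\langle x\rangle$. This is a norm on $V$. The map $\s\mapsto\xi=-\log\s$, taken entry by entry, identifies the interior $\S^\circ$ of $\S$ with $V$. On $\S^\circ$,
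\[
\log c=\log p+M\xi,\qquad\text{where }(Mx)_{ik}=x_{ik}-\sum_jx_{jk}.
\]
On each column, $M$ has the eigenvalue $1$ with multiplicity $n-1$ and the eigenvalue $1-n$. Hence $M$ is an automorphism of $V$, and $\det(-M)$ on $V$ has the sign $(-1)^d$. The \emph{slack} is $s(\s)=\langle\log c(\s)\rangle$. Thus $k$ is a best reply for $i$ iff $s_{ik}=0$.

We use the fixed-point index for upper semicontinuous correspondences with nonempty, compact, convex values \cite{McL}. It is additive, it is invariant under homotopy, and its total over $\S$ is $1$. Where the correspondence is a function $f$, the index is the Brouwer degree of $\mathrm{id}-f$. The index of a component of equilibria is its index under $\BR$.

\begin{proposition}\label{prop basic}
\begin{enumerate}
\item The equilibria are the points of $C$ and one completely mixed profile $\s^*$.
\item The index of $\s^*$ is $(-1)^d$, and that of $C$ is $1-(-1)^d$.
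\item Every perfect equilibrium in $C$ belongs to $C^0$.
\item If $(n,m)\ne(2,2)$, any two efficient pure profiles are joined by a chain of efficient pure profiles in which one player moves at a time.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) At a point of $C$ every player has zero expected cost, so the point is an equilibrium. At any other equilibrium every player has positive expected cost. Then all $c_{ik}$ are positive, so the profile is completely mixed and $s=0$. Since $M$ is invertible, this equation has exactly one solution.

(2) Define $F:\S^\circ\to\S^\circ$ by $F(\s)_{ik}\propto\s_{ik}/c_{ik}(\s)$. If $\s\ne\s^*$, some player's costs are not all equal, and both $F$ and $\BR$ strictly lower his expected cost. So $\s^*$ is the only interior fixed point along the linear homotopy between them. On $V$, the map $\mathrm{id}-F$ is affine with linear part $-M$. This gives the index of $\s^*$, and additivity gives that of $C$.

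(3) A perfect equilibrium $\s$ is a limit of completely mixed profiles against which the entries of its support $T$ are best replies. At each of these profiles, $c_{ik}=p_{ik}\pi_k/\s_{ik}$ is constant along the rows of $T$, so \eqref{eq C0} holds on $T$ for some $\mu$ and $\w$. The vectors $(\mu_i+\w_k)_{(i,k)\in T}$ form a linear subspace, which is closed. Hence \eqref{eq C0} holds at $\s$.

(4) If $n=2$ and $m\ge3$, go from $(k,l)$ to $(k',l')$ through $(k,l'')$ and $(k',l'')$, where $l''\notin\{k,k'\}$. If $n\ge3$, take any chain of pure profiles joining the two, and consider a unanimous profile on it. Its two neighbors on the chain are efficient. If they deviate from it through the same player, omit it. Otherwise replace it by the profile that makes both deviations, which is efficient because a third player has not deviated.
\end{proof}

We now define the refinements. A component is \emph{essential} if every game with nearby payoffs has an equilibrium near it. A component with nonzero index is essential \cite{R}.

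\begin{definition}
A closed set $S$ of equilibria is \emph{best-reply stable} if for each neighborhood $W$ of $S$ there is $\e>0$ with the following property. Every upper semicontinuous correspondence from $\S$ to itself, whose value at each $\s$ is nonempty, compact, convex and within Hausdorff distance $\e$ of $\BR(\s)$, has a fixed point in $W$.
\end{definition}

This is the requirement of Hillas \cite{H}, in the form studied in \cite{HJPV}. A set is \emph{Mertens-stable} if it is stable in the sense of \cite{M89,M91} for some coefficient module. We need only the following facts about such sets.
\begin{enumerate}
\item[(F1)] They are connected and consist of perfect equilibria \cite{M89}.
\item[(F2)] They are best-reply stable \cite{HJPV}.
\item[(F3)] Every component with nonzero index contains one \cite{DR}.
\end{enumerate}

\begin{definition}
Let $0<\d<1/m$. A \emph{$\d$-rule} is a continuous map $\eta:\S\to(0,\d]^{n\times m}$. A profile $\s$ is an \emph{$\eta$-equilibrium} if $\s_e\ge\eta_e(\s)$ for every entry $e$, with equality whenever $e$ is not a best reply to $\s$.
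\end{definition}

The $\eta$-equilibria are completely mixed. They are the fixed points of
\[
\BR^\eta_i(\s)=\eta_i(\s)+\Big(1-\sum_k\eta_{ik}(\s)\Big)\BR_i(\s),
\]
whose values are within $m\d$ of those of $\BR$ in the supremum norm. Perturbations of this kind are used in \cite{HJPV}.

\section{The Main Results}

The dimension of $C$ is odd exactly when $d$ is even, that is, when $n$ or $m$ is odd. We begin with payoff perturbations.

\begin{theorem}\label{thm payoff}
Suppose $d$ is even. There is a zero-sum game $v$ such that, for all small $\e>0$, the game $u+\e v$ has exactly one equilibrium. This equilibrium converges to $\s^*$ as $\e\to0$. In particular, $C$ is not essential.
\end{theorem}

The second theorem concerns trembles and covers both parities.

\begin{theorem}\label{thm tremble}
Suppose $(n,m)\ne(2,2)$.
\begin{enumerate}
\item If $d$ is even, then for all small $\d$ there is a $\d$-rule $\eta$ whose only $\eta$-equilibrium is $\s^*$.
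\item If $d$ is odd, let $U$ be a neighborhood of any point of $C^0$. For all small $\d$ there is a $\d$-rule $\eta$ all of whose $\eta$-equilibria lie in $U\cup\{\s^*\}$.
\end{enumerate}
\end{theorem}

It yields the list of all stable sets.

\begin{theorem}\label{thm stable}
Suppose $(n,m)\ne(2,2)$. The Mertens-stable sets coincide with the minimal best-reply stable sets. If $n$ or $m$ is odd, the only one is $\{\s^*\}$. If $n$ and $m$ are even, there are exactly two, $\{\s^*\}$ and $C^0$.
\end{theorem}

In the excluded $2\times2$ game, $C$ consists of two strict equilibria, and each of the three equilibria is stable by itself. So for all $n$ and $m$, essentiality of $C$, best-reply stability of $C$, and the existence of a Mertens-stable subset of $C$ are each equivalent to $n$ and $m$ both being even.

\begin{example}
Let $n=m=3$ and $p\equiv1$, so that $C$ is a $3$-sphere. Seat the players at a round table. Give each a bonus $\e$ for matching his left neighbor and a fine $\e$ for matching his right neighbor. For small $\e>0$, the only equilibrium is uniform mixing, with payoff $8/9$. Yet the original game has $24$ pure equilibria that give everyone $1$. $\Box$
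\end{example}

\begin{example}
Let $n=m=4$ and $p\equiv1$. Then $C$ is an $8$-sphere and $C^0$ has dimension $3$. Suppose players 1 and 2 mix over strategies 1 and 2, while the others choose strategy 3. The profile is efficient, but it belongs to the stable set only if players 1 and 2 use the same mixture. $\Box$
\end{example}

\subsection{Comparison with the Cases of Two Players and Two Strategies}
When $n=2$ or $m=2$ and $p\equiv1$, the instability of $C$ is due to BV. We include these cases so that the proofs are self-contained. Their special feature is that $C^0=C$, since the support of an efficient profile then has no two rows that share two columns, nor any longer cycle. When $n,m\ge3$, condition \eqref{eq C0} restricts $C^0$ to dimension at most $m-1$, which is less than that of $C$. Trembles then see only a thin part of the sphere, so they cannot simply imitate a payoff perturbation. This is why Theorems \ref{thm payoff} and \ref{thm tremble} have different proofs.

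\subsection{Related Refinements}
The trembles in Theorem \ref{thm tremble} have to depend on the profile. Suppose $p\equiv1$ and impose small constant lower bounds on the probabilities. A maximizer of the common payoff subject to these bounds is an equilibrium of the perturbed game, and it is close to $C$. Thus $C$ always contains a stable set in the original sense of Kohlberg and Mertens \cite{KM}. Whenever $n$ or $m$ is odd, these games separate that definition from those of Hillas and Mertens.

\section{Proof of Theorem \ref{thm payoff}}

For a game $v$, let $v_{ik}(\s)$ be player $i$'s payoff from $k$ against $\s$, and let $v_i(\s)$ be his expected payoff. His \emph{gain} from $k$ is $\g_{ik}(\s)=v_{ik}(\s)-v_i(\s)$.

\smallskip
\noindent{\bf Step 1---A Necessary Condition.} Suppose equilibria $\s^\e$ of $u+\e v$ converge to $\s\in C$ along a sequence $\e\downarrow0$. We claim that
\begin{equation}\label{eq sign}
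\g_{ik}(\s)=0\text{ if }\s_{ik}>0,\qquad\text{and}\qquad\g_{ik}(\s)\g_{jk}(\s)\ge0\text{ for all }i,j,k.
\end{equation}
Evaluating at $\s^\e$, put $g_{ik}=\e\g_{ik}+\sum_lp_{il}\pi_l$. The equilibrium conditions say that $c_{ik}\ge g_{ik}$, with equality if $\s^\e_{ik}>0$. Multiplying by $\s^\e_{ik}$ gives
\[
p_{ik}\pi_k=\s^\e_{ik}\,g_{ik}.
\]
For each $k$ there is an $i$ with $\s^\e_{ik}\to0$. Therefore $\sum_k\pi_k=o(1)(\e+\sum_k\pi_k)$, and so $\sum_k\pi_k=o(\e)$. It follows that $g_{ik}/\e\to\g_{ik}(\s)$, and the displayed equation gives the first part of \eqref{eq sign}.

Now suppose $\g_{ik}(\s)>0>\g_{jk}(\s)$. For small $\e$ we have $c_{ik}\ge g_{ik}>0$, so $\s^\e_{jk}>0$. Then $c_{jk}=g_{jk}<0$, which is impossible. This proves \eqref{eq sign}.

In the next three steps we choose $v$ so that no point of $C$ satisfies \eqref{eq sign}. Players are numbered modulo $n$ and strategies modulo $m$.

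\smallskip
\noindent{\bf Step 2---An Odd Number of Players.} Let
\[
v_{ik}(\s)=\s_{i+1,k}-\s_{i-1,k}.
\]
This game is zero-sum, and $\sum_iv_{ik}=0$ for each $k$. Hence the gains in each column sum to zero, and \eqref{eq sign} forces all gains to vanish. Then $v_{ik}(\s)$ is independent of $k$. Its sum over $k$ is zero, so $\s_{i+1}=\s_{i-1}$ for all $i$. As $n$ is odd, all players use the same mixed strategy. Such a profile is not in $C$.

\smallskip
\noindent{\bf Step 3---An Even Number $n\ge4$ of Players.} Now $m$ is odd. Let $H=J-I-(n-1)P$, where $J$ is the $n\times n$ matrix of ones and $P$ exchanges $i$ with $i+n/2$. The matrix $H$ is symmetric, with zero diagonal and zero row sums. On the vectors that sum to zero, its eigenvalues are $-n$ and $n-2$. So its kernel consists of the constant vectors. Let
\[
v_{ik}(\s)=(H\s)_{i,k+1}-(H\s)_{i,k-1}.
\]
This defines a game because $H$ has zero diagonal. It is zero-sum because $H$ is symmetric and the difference operator in $k$ is skew-symmetric. Again $\sum_iv_{ik}=0$, so \eqref{eq sign} implies $v_{ik}(\s)=0$ as in Step 2. Since $m$ is odd, each row of $H\s$ is constant. Each row also sums to zero, so $H\s=0$. Once more all players use the same strategy, and $\s\notin C$.

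\smallskip
\noindent{\bf Step 4---Two Players.} Again $m$ is odd. Put $\phi(0)=0$ and $\phi(t)=t-m/2$ for $t=1,\dots,m-1$. Then $\phi$ is an odd function modulo $m$. A player who chooses $k$ against $l$ receives $\phi(k-l)$ in $v$, so $v$ is zero-sum. For $\{i,j\}=\{1,2\}$,
\begin{equation}\label{eq saw}
\g_{i,k+1}-\g_{ik}=1-\frac m2(\s_{jk}+\s_{j,k+1}).
\end{equation}
Suppose $\s\in C$ satisfies \eqref{eq sign}. The two supports are disjoint. Let player $i$ use $k$, and let $k'$ be the next strategy in cyclic order that someone uses.

If $k'\ne k+1$, then $\g_{i,k+1}=1$ by \eqref{eq saw}, so both gains at $k+1$ are nonnegative by \eqref{eq sign}. By \eqref{eq saw} they are still nonnegative at $k'-1$. The player who uses $k'$ then has a gain of at least $1$ there, contrary to \eqref{eq sign}. So $k'=k+1$. Player $i$ does not use $k+1$, since otherwise his gain there would be $1$. Thus the two supports alternate around the cycle, which is impossible because $m$ is odd.

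\smallskip
\noindent{\bf Step 5---Uniqueness.} By upper semicontinuity and Steps 1--4, all equilibria of $u+\e v$ converge to $\s^*$. For small $\e$ they are therefore completely mixed and solve the indifference equations. At $\e=0$ the Jacobian of these equations at $\s^*$ is nonsingular, since $M$ is invertible. The Implicit Function Theorem gives uniqueness. $\Box$

\section{The Structure of Perturbed Equilibria}

From now on, fix $\d>0$ with
\[
2\d<\min_e\s^*_e\qquad\text{and}\qquad\d<\frac{\min_ep_e}{\max_ep_e}.
\]
Put $L=-\log\d$. A \emph{rule} means a $\d$-rule. For any rule $\eta$ and $t\in[0,1]$, the only fixed point of $\BR^{t\eta}$ with all entries at least $2\d$ is $\s^*$. So $\s^*$ is an isolated $\eta$-equilibrium of index $(-1)^d$. The other $\eta$-equilibria form a compact set whose total index is $1-(-1)^d$.

The \emph{chamber} of a pure profile $a$ is
\[
Q_a=\{\,\s\in\S^\circ\mid c_{ik}>c_{ia_i}\text{ and }\s_{ik}<\d\s_{ia_i}\text{ for all }i\text{ and }k\ne a_i\,\}.
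\]
The chambers are disjoint open convex subsets of $V$, and $Q_a$ lies within $m\d$ of $a$. If $a$ is unanimous, then $Q_a$ is empty by our choice of $\d$. Call a rule \emph{tame} if every $\eta$-equilibrium other than $\s^*$ lies in a chamber.

To construct a tame rule we need a genericity result. We write $D\circ t$ for the entrywise product.

\begin{lemma}\label{lem generic}
There is a matrix $D$ with positive entries that has the following property. If $x=\langle x\rangle\ne0$, $t=\langle Mx\rangle$, and $x=\rho\,D\circ t$ for some $\rho>0$, then each row of $x$ has exactly one zero.
\end{lemma}

\begin{proof}
Take any positive $D$ and any such $x$, $t$ and $\rho$. We may assume $|t|=1$. The matrices $x$ and $t$ have the same set $P$ of positive entries. Let $S_k=\sum_jt_{jk}$. Inverting $M$ gives constants $\kappa_j$ with
\begin{equation}\label{eq inverse}
x_{jk}=t_{jk}-\frac{S_k}{n-1}+\kappa_j .
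\end{equation}
Every column meets $P$. Otherwise \eqref{eq inverse}, applied in a column that does not, gives $\kappa_j=0$ for all $j$. Summing over $j$ then gives $\sum_jx_{jk}=-S_k/(n-1)$ for all $k$, which is impossible as $x\ge0$ and $t\ne0$.

Suppose some row has zeros in two columns $k$ and $k'$. By \eqref{eq inverse}, $S_k=S_{k'}$, and this is a nontrivial linear equation for $t\in\Re^P$. So $t$ ranges over a semialgebraic set of dimension at most $|P|-2$. By \eqref{eq inverse}, $x$ is a semialgebraic function of $t$, and $D_e=x_e/(\rho t_e)$ for $e\in P$. Hence the restriction of $D$ to $P$ lies in a semialgebraic set of dimension at most $|P|-1$. There are finitely many choices of $P$, $k$ and $k'$, so almost every $D$ has the required property.
\end{proof}

\begin{proposition}\label{prop tame}
There is a tame rule.
\end{proposition}

\begin{proof}
Take $D$ from Lemma \ref{lem generic}. For $R>0$, let $\d_R=\d\exp(-R\max_eD_e)$. On the compact set where all entries of $\s$ are at least $\d_R$, define
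\[
\eta^R_e(\s)=\d\exp\Big(-\frac{R\,D_e\,s_e(\s)}{1+|s(\s)|}\Big).
\]
Extend $\eta^R$ continuously to $\S$ with values in $[\d_R,\d]$. Every $\eta^R$-equilibrium lies in the compact set just described. Considering separately the entries with $s_e>0$ and those with $s_e=0$, we see that it satisfies
\begin{equation}\label{eq approx}
\Big|\,\xi_e-\frac{R}{1+|s|}D_es_e\,\Big|\le L\qquad\text{for all }e .
\end{equation}

Suppose that along a sequence $R\to\infty$ there are $\eta^R$-equilibria, different from $\s^*$, that lie in no chamber. Each has an entry that is at most $\d$, so they stay away from $\s^*$. Since $s=\langle M(\xi-\xi^*)\rangle$, where $\xi^*=-\log\s^*$, the norm $|s|$ is comparable to $|\xi-\xi^*|$. In particular it is bounded away from zero. By \eqref{eq approx}, the largest entry of $\xi$ tends to infinity. The smallest entry of each row of $\xi$ lies in $[0,\log m]$, so $|\xi|\to\infty$ and $|s|\to\infty$.

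Pass to a subsequence along which $\xi/|s|\to x$ and $s/|s|\to t$. Then $x=\langle x\rangle\ne0$ and $t=\langle Mx\rangle$. Dividing \eqref{eq approx} by $|s|$ shows that $R/(1+|s|)$ converges to some $\rho\in(0,\infty)$ and that $x=\rho\,D\circ t$. By Lemma \ref{lem generic}, row $i$ of $x$ and of $t$ has a single zero, say in column $a_i$. So $\xi_{ik}-\xi_{ia_i}$ and $s_{ik}-s_{ia_i}$ tend to infinity for all $k\ne a_i$. The equilibria are eventually in $Q_a$, a contradiction.
\end{proof}

\section{Changing the Perturbed Equilibria}

We give two operations on rules. The first removes equilibria and the second creates them. Both use the Hopf Extension Theorem \cite[Section 8.1]{Sp} in the following form. If $Y$ is a compact, connected, oriented manifold with boundary, of dimension $r\ge2$, then a map $\partial Y\to\Re^r\setminus\{0\}$ of total degree zero extends to a map $Y\to\Re^r\setminus\{0\}$.

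For a rule $\eta$, put $h_e=\log(\s_e/\eta_e(\s))$. This function can be changed freely where $\s_e$ is small, in the following sense. Let $X\subset\S^\circ$ be a compact set on which $\s_e<\d$. Let $h'_e$ be continuous on $X$ and equal to $h_e$ on $\partial X$. Replace $\eta_e$ on $X$ by
\begin{equation}\label{eq clip}
\eta'_e=\min\{\d,\ \s_e\exp(-h'_e)\}.
\end{equation}
The result is again a rule, and on $X$ the sign of $\s_e-\eta'_e$ is that of $h'_e$.

On a chamber $Q_a$, the correspondence $\BR^\eta$ is a function. In the coordinates $\s_{ik}$ with $k\ne a_i$, the components of $\mathrm{id}-\BR^\eta$ are $\s_{ik}-\eta_{ik}(\s)$. So the $\eta$-equilibria in $Q_a$ are the common zeros of the $n(m-1)$ functions $h_{ik}$ with $k\ne a_i$. Up to orientation, their index is the degree of this map, or of any map whose components have the same signs.

\begin{lemma}\label{lem remove}
Suppose the $\eta$-equilibria in $Q_a$ form a compact set of index zero. Then $\eta$ can be changed on a compact subset of $Q_a$ so that no equilibrium remains in $Q_a$.
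\end{lemma}

\begin{proof}
Choose a compact convex set $X\subset Q_a\subset V$ that contains these equilibria in its interior. On $\partial X$, the map $(h_{ik})_{k\ne a_i}$ has no zero and has degree zero. Extend it to $X$ without zeros, and apply \eqref{eq clip}.
\end{proof}

The second operation takes place close to a face of $C$. Let $a$ be an efficient profile. Let $T$ be a set of entries that contains every $(i,a_i)$ and contains no complete column. Let $T'$ be $T$ without the entries $(i,a_i)$. Let $E$ be the complement of $T$, and put $r=|E|$. Then $r\ge m$ and $|T'|+r=\dim V$.

Consider the following linear functions on $V$:
\[
\a_e=\log\frac{\s_{ia_i}}{\s_{ik}}\quad(e=(i,k)\in T'),\qquad\w_k=\log\frac{\pi_k}{\pi_m}\quad(k<m),
\]
and set $\w_m=0$. They are linearly independent because each column meets $E$. Complete them to coordinates $(\a,\w,z)$ on $V$, with $z\in\Re^{r-m+1}$, and let $\z$ be the first coordinate of $z$. For $e=(i,k)\in T'$,
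\[
\b_e\equiv\log\frac{c_{ik}}{c_{ia_i}}=\a_e+A_e(\w),\qquad\text{where }A_e(\w)=\w_k-\w_{a_i}+\log\frac{p_{ik}}{p_{ia_i}} .
\]
Each $A_e$ is a nonconstant affine function.

Let $x$ be the matrix that is zero on $T$ and that, in each column, spreads mass one equally over the entries of $E$. Then $\langle Mx\rangle=x$, and translating $\xi$ by a multiple of $x$ leaves $\a$ and $\w$ unchanged. Given a rule $\eta$, take a compact box in the coordinates $(\a,\w,z)$ and translate it by $\lambda x$. For large $\lambda$, the following holds on a compact neighborhood $X^+$ of the translated box $X$, for all $(i,l)\in E$ and $(i,k)\in T$:
\begin{equation}\label{eq deep}
c_{il}>c_{ik},\qquad\s_{il}<\d\s_{ik},\qquad\s_{il}<\min_{\S}\eta_{il}.
\end{equation}
We call $X$ a \emph{window} for $\eta$. We translate the origin of $z$ along with the box, so that the description of $X$ in coordinates does not depend on $\lambda$.

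\begin{lemma}\label{lem create}
Let $X$ be a window for $\eta$. For $e\in T$, let $\theta_e:X\to(0,\d]$ be continuous. Let $\L$ be the set of $\s\in X$ such that, for each $e\in T$, $\s_e\ge\theta_e(\s)$, with equality if $e$ is not a best reply. Let $w\in Q_a$ and $w'\ne w$ be points of $\L$, and assume:
\begin{enumerate}
\item $w$ and $w'$ lie in a relatively open subset of $\L$ that is a connected topological $r$-manifold contained in the interior of $X$;
\item near $w$, for each $e=(i,k)\in T'$, we have $\theta_e=\s_{ia_i}\exp(-\ell_e(\z))$ for a continuous function $\ell_e$.
\end{enumerate}
Then for each integer $q\ne0$ there is a rule that agrees with $\eta$ near the $\eta$-equilibria and has exactly two further equilibria, $w$ and $w'$, with indices $q$ and $-q$.
\end{lemma}

\begin{proof}
By \eqref{eq deep}, $h_e<0$ on $X^+$ for all $e\in E$. So $X^+$ contains no $\eta$-equilibrium, whatever the trembles on $T$ are. Change the components $\eta_e$, $e\in T$, inside $X^+$ so that they equal $\theta_e$ on $X$. No entry of $E$ is a best reply on $X$. Hence, after any further change in the components in $E$, the equilibria in $X$ are the points of $\L$ at which $h=(h_e)_{e\in E}$ vanishes.

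Since $r\ge2$, the manifold in (1) contains a closed $r$-ball $Y$ with $w$ and $w'$ in its interior. Fix an integer $q'\ne0$ and disjoint small balls in $Y$ around $w$ and $w'$. On these balls choose maps to $\Re^r$ that vanish only at the centers, with local degrees $q'$ and $-q'$. The restriction of $h$ to $\partial Y$ has degree zero, since all its components are negative. By Hopf's theorem, these maps extend to a map $h'$ on $Y$ that equals $h$ on $\partial Y$ and has no other zeros. Put $h'=h$ on the rest of $\L$ and on $\partial X$, extend $h'$ continuously to $X$, and apply \eqref{eq clip}. The only equilibria in $X^+$ are now $w$ and $w'$.

Near $w$, for $e\in T'$, the sign of $\s_e-\theta_e$ is that of $\ell_e(\z)-\a_e$. These functions, together with $(\w,z)$, form a coordinate system in which $\L$ is a coordinate plane. So the index of $w$ is $\pm q'$, with a sign that does not depend on $q'$. Choose $q'$ to make it $q$. The total index over $\S$ is unchanged, so the index of $w'$ is $-q$.
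\end{proof}

\section{Proofs of Theorems \ref{thm tremble} and \ref{thm stable}}

We first show that index can be moved between neighboring chambers (Step 1). We then collect it in one chamber, which settles the case where $d$ is even (Step 2). When $d$ is odd, we carry it to the chosen point of $C^0$ (Steps 3 and 4). Step 5 derives Theorem \ref{thm stable}. Throughout, $\ell=L+1$.

\smallskip
\noindent{\bf Step 1---Neighboring Chambers.} Let $\eta$ be tame. Let $a$ and $a'$ be efficient profiles that differ only in the choice of player $i$, with $a_i=k$ and $a'_i=k'$. Take $T'=\{e\}$, where $e=(i,k')$. Then $T$ contains no complete column, since both profiles are efficient. Put
\[
\theta_{ik'}=\s_{ik}\exp(-\ell),\qquad\theta_{ik}=\s_{ik'}\exp(-\ell),\qquad\theta_{ja_j}=\d\quad(j\ne i).
\]
In a window, the conditions on the entries $(j,a_j)$, $j\ne i$, hold automatically. The conditions on $(i,k)$ and $(i,k')$ say that $(\a_e,\b_e)$ lies on the broken line
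\[
\big(\{\ell\}\times[0,\infty)\big)\cup\big([-\ell,\ell]\times\{0\}\big)\cup\big(\{-\ell\}\times(-\infty,0]\big).
\]
The affine functions $\a_e$ and $\b_e$ are independent, so this condition defines a connected $r$-manifold in $V$. Choose an arc in it from a point with $\b_e>0$ to a point with $\b_e<0$. Choose a box that contains the arc in its interior, and translate both so that the box is a window. By \eqref{eq deep}, the ends of the arc are points $w\in Q_a$ and $w'\in Q_{a'}$.

Lemma \ref{lem create} applies. For any integer $q$, we obtain a tame rule whose index is larger by $q$ on $Q_a$, smaller by $q$ on $Q_{a'}$, and unchanged on the other chambers.

\smallskip
\noindent{\bf Step 2---Collecting the Index.} Fix an efficient profile $a$, and start from the tame rule of Proposition \ref{prop tame}. By Proposition \ref{prop basic}(4), the efficient profiles are the vertices of a tree with root $a$ whose edges are changes by one player. Apply Step 1 along the edges, from the leaves to the root. We obtain a tame rule whose index is zero on every chamber except $Q_a$, where it is $1-(-1)^d$. By Lemma \ref{lem remove}, we can remove all equilibria from the other chambers.

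If $d$ is even, we can remove those in $Q_a$ as well. This proves part (1) of Theorem \ref{thm tremble}. If $d$ is odd, we have a rule $\eta$ whose equilibria other than $\s^*$ lie in $Q_a$ and have total index $2$.

\smallskip
\noindent{\bf Step 3---A Path to a Point of $C^0$.} Suppose $d$ is odd. Let $\s^0\in C^0$, and let $U$ be a neighborhood of it. Let $T$ be the support of $\s^0$, and choose $a$ with $(i,a_i)\in T$ for all $i$. If $\s^0=a$, then $Q_a\subset U$ for small $\d$, and Step 2 completes the proof. So assume $T'=\{e_1,\dots,e_\nu\}$ with $\nu\ge1$. By \eqref{eq C0}, there is a vector $\w^0$ with $\w^0_m=0$ such that
\begin{equation}\label{eq target}
\log\frac{\s^0_{ia_i}}{\s^0_{ik}}=-A_e(\w^0)\qquad\text{for all }e=(i,k)\in T'.
\end{equation}
Choose a continuous path $\bar\w:\Re\to\Re^{m-1}$ such that $A_{e_j}(\bar\w(j))=-\ell$ for $j=1,\dots,\nu$ and $\bar\w(\nu+1)=\w^0$. Define
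\[
\ell_{e_j}(\z)=\max\{\ell,\,-A_{e_j}(\bar\w(\z))\}+|\z-j| .
\]
In a window, put $\theta_e=\s_{ia_i}\exp(-\ell_e(\z))$ for $e=(i,k)\in T'$. Let $\theta_{ia_i}$ be a positive constant that is smaller than both $\d$ and the minimum of $\s_{ia_i}$ on the window. Then $a_i$ must be a best reply at each point of $\L$. So $\L$ is defined by
\[
\min\{\ell_e(\z)-\a_e,\ \a_e+A_e(\w)\}=0\qquad(e\in T').
\]
Replace the coordinate $\a_e$ by $y_e=\ell_e(\z)-2\a_e-A_e(\w)$. The equations become
\begin{equation}\label{eq fold}
|y_e|=\ell_e(\z)+A_e(\w)\qquad(e\in T').
\end{equation}

The solutions of \eqref{eq fold} at which at most one $y_e$ vanishes form a relatively open set, and it is an $r$-manifold. Indeed, where no $y_e$ vanishes, the solution set is locally a graph over $(\w,z)$. Where exactly one $y_e$ vanishes, solve its equation for a coordinate of $\w$ on which $A_e$ depends. The solution set is then locally a graph over $y_e$, the other coordinates of $\w$, and $z$.

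For $0\le\z\le\nu+1$, consider the point with
\[
z=(\z,0,\dots,0),\quad\w=\bar\w(\z),\quad y_{e_j}=\operatorname{sign}(\z-j)\big(\ell_{e_j}(\z)+A_{e_j}(\bar\w(\z))\big).
\]
The last factor is nonnegative and vanishes exactly at $\z=j$. So these points form a continuous path in the manifold just described. Choose a box that contains the path in its interior, and translate it by $\lambda x$ to a window for the rule $\eta$ of Step 2. Let $w$ and $w'$ be the ends of the translated path.

At $w$ every $y_e$ is negative, so $\a_e=\ell_e(0)>L$ and $\b_e>0$. Together with \eqref{eq deep}, this gives $w\in Q_a$. At $w'$ every $y_e$ is positive, so $\b_e=0$ and $\a_e=-A_e(\w^0)$. In particular, $w'$ is in no chamber. By \eqref{eq target}, the entries of $w'$ in $T$ have the same ratios within each row as those of $\s^0$. Its entries in $E$ tend to zero as $\lambda\to\infty$. We can therefore take $\lambda$ so large that $w'\in U$.

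\smallskip
\noindent{\bf Step 4---Moving the Index to $\s^0$.} Apply Lemma \ref{lem create} with $q=-2$. For the new rule, the equilibria in $Q_a$ form a compact set of index zero. Remove them by Lemma \ref{lem remove}. Only $\s^*$ and $w'\in U$ remain. This proves part (2) of Theorem \ref{thm tremble}.

\smallskip
\noindent{\bf Step 5---The Stable Sets.} By Proposition \ref{prop basic}(2), (F3) and (F2), the set $\{\s^*\}$ is Mertens-stable and best-reply stable. It is the only Mertens-stable set containing $\s^*$, by connectedness, and plainly the only minimal best-reply stable set containing $\s^*$. Any other set of either kind is a best-reply stable subset $S$ of $C$.

If $d$ is even, no such $S$ exists. The rules in Theorem \ref{thm tremble}(1) give correspondences arbitrarily close to $\BR$ that have no fixed point other than $\s^*$.

Suppose $d$ is odd and that such a set $S$ misses a point $\s^0\in C^0$. Choose a neighborhood $U$ of $\s^0$ and a neighborhood $W$ of $S$ that is disjoint from $U\cup\{\s^*\}$. The rules in Theorem \ref{thm tremble}(2) have no equilibrium in $W$, a contradiction. So every best-reply stable subset of $C$ contains $C^0$.

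On the other hand, $C$ is a component by Proposition \ref{prop basic}(4), and its index is $2$. By (F3) it contains a Mertens-stable set. By (F1) and Proposition \ref{prop basic}(3), every such set is contained in $C^0$, and by (F2) it contains $C^0$. Thus $C^0$ is the unique Mertens-stable subset of $C$ and the smallest best-reply stable subset of $C$. This proves Theorem \ref{thm stable}. $\Box$

\section{Some Remarks on Other Games}

For minimal diversity games, the sufficient condition of Demichelis and Ritzberger is also necessary, both for essentiality and for stability. We do not claim such a converse for all asymptotically stable components, or even for all strict equilibrium sets.

Our proof for trembles uses two features of these games. First, the logarithms of the costs are affine in the logarithms of the probabilities. This gives a tame rule and makes the chambers convex. Second, each point of $C^0$ can be reached from any chamber by a path along which the set of best replies changes one entry at a time. Without some such connectedness, a component of index zero might split under trembles into pieces whose indices are nonzero and cannot cancel. We leave open the problem of finding conditions on a general strict equilibrium set that exclude this.

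\end{document}
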